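\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[paper=a4paper,margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\I}{\mathrm I}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Riem}{Riem}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Sharp bounds for transportation onto log-Lipschitz perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu=e^{-V}dx$ with $\nabla^2V\succeq \I$ and $|\nabla^3V|\le K$, and let $\nu$ be an $L$-log-Lipschitz perturbation of $\mu$. We prove that the Brenier map from $\mu$ to $\nu$ is Lipschitz with constant $2e^{L^2/2}\Phi(L)\sqrt{1+K(L+L^3)}$, where $\Phi$ is the Gaussian distribution function. When $K=0$, no transport map can have a smaller constant in general. The bound of Fathi, Mikulincer and Shenfeld under these hypotheses was exponential in $K$. We also show that a power of $K$ is unavoidable, for every transport map and already in the plane. Finally, we improve the estimates for the Langevin transport map, and remove the double exponential from the bound on manifolds. The main tool is a two-point maximum principle for the Monge--Amp\`ere equation.
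\end{abstract}

\section{Introduction}

Let $d\mu=e^{-V}dx$ be a uniformly log-concave probability measure on $\R^n$, and let $d\nu=e^{-W}d\mu$ be a probability measure with $W$ an $L$-Lipschitz function. We ask for the smallest Lipschitz constant, uniform in the dimension, of a map transporting $\mu$ onto $\nu$. Our main results are an upper bound for the \emph{Brenier map} (Theorem \ref{thm:main}), which is exact for Gaussian sources, and a lower bound for arbitrary maps (Theorem \ref{thm:lower}). We also obtain new estimates for the Langevin transport map, in Euclidean space and on manifolds.

The subject begins with Caffarelli's theorem \cite{Caf}, by which the Brenier map from the standard Gaussian measure $\gamma$ onto a more log-concave measure is a contraction. Such maps carry isoperimetric and functional inequalities from the source to the target. Compactly supported perturbations were treated in \cite{CFJ}, and Lipschitz perturbations by Fathi, Mikulincer and Shenfeld \cite{FMS}, who used the Langevin transport map of Kim and Milman \cite{KM}. They assume that, for some $\kappa>0$ and all $x$ and unit vectors $u$,
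\begin{equation}\label{eq:hyp}
\nabla^2V(x)\succeq\kappa\I,\qquad |\nabla^3V(x)(u,u)|\le K,\qquad \Lip(W)\le L.
\end{equation}
In terms of the scale-invariant parameters
\[
\ell:=L/\sqrt\kappa,\qquad k:=K/\kappa^{3/2},
\]
their Theorem 1 gives the Lipschitz constant $\exp(10[\ell+\ell^2+\ell k])$. They conjectured that the Brenier map also admits a dimension-free bound when $\mu=\gamma$.

For a Gaussian source, Brigati and Pedrotti \cite{BP} lowered the constant of the Langevin map to $\exp(\ell^2/2+2\ell)$. Conforti and Eichinger \cite{CE} weakened the convexity assumption and showed that the bound on $\nabla^3V$ can be traded for an upper bound on $\nabla^2V$, with constants that are doubly exponential in $L$. For the Brenier map, Gozlan and Sylvestre \cite{GS} obtained an estimate at large distances. The conjecture was then proved by Gw\'o\'zd\'z \cite{Gw}, with the constant $\exp(4\ell^2+\log \ell+O(1))$ as $\ell\to\infty$. Her theorem also allows anisotropic bounds and perturbations of both measures, which we do not consider. It requires $\nabla^2V$ to be bounded above, so it does not cover \eqref{eq:hyp}.

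These works leave open the exact constant for a Gaussian source, the behavior of the Brenier map under \eqref{eq:hyp}, and whether anything beyond uniform convexity has to be assumed on $V$. We address all three questions.

\subsection*{Main results}
Let $\varphi$ and $\Phi$ be the standard Gaussian density and distribution function on $\R$, and set
\[
\Lambda(\ell):=\int_\R e^{\ell|s|}\varphi(s)\,ds=2e^{\ell^2/2}\Phi(\ell).
\]

\paragraph{The Brenier map:} Our estimate involves only the oscillation of $\nabla^2V$ over distances $L/\kappa$. It is proved in Section \ref{sec:brenier}.

\begin{theorem}\label{thm:main}
Let $V\in C^2(\R^n)$ satisfy $\nabla^2V\succeq\kappa\I$ with $\kappa>0$, let $W$ be $L$-Lipschitz, and suppose that
\[
D:=\frac1\kappa\sup_{|x-y|\le L/\kappa}\|\nabla^2V(x)-\nabla^2V(y)\|_{\mathrm{op}}<\infty.
\]
Then the Brenier map $T$ from $d\mu=e^{-V}dx$ to $d\nu=e^{-W}d\mu$ satisfies $\Lip(T)\le\Lambda(\ell)\sqrt{1+D(1+\ell^2)}$. In particular, under \eqref{eq:hyp},
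\[
\Lip(T)\le \Lambda(\ell)\sqrt{1+k(\ell+\ell^3)}.
\]
\end{theorem}

The last constant is at most $\exp(\ell^2/2+2\ell+\ell k/2)$, so it improves on \cite[Theorem 1]{FMS} for all values of the parameters, and it is polynomial in $k$. For a Gaussian source we can add any convex function to the potential of the target, as in \cite{BP,Gw}. The case $L=0$ of the next statement is Caffarelli's theorem.

\begin{theorem}\label{thm:gauss}
Let $\nu$ be a probability measure with density proportional to $e^{-\kappa|x|^2/2-H-W}$, where $\kappa>0$, the function $H:\R^n\to\R\cup\{+\infty\}$ is convex and lower semicontinuous, and $W$ is $L$-Lipschitz. Then the Brenier map from $\gamma$ to $\nu$ is Lipschitz with constant $\Lambda(\ell)/\sqrt\kappa$.
\end{theorem}

The constant $\Lambda$ is optimal among all transport maps, in every dimension. This follows from Neeman's example in \cite{FMS}. Take $\kappa=1$ and $d\nu=\Lambda(L)^{-1}e^{L|x_1|}d\gamma$. The half-space $\{x_1\ge0\}$ has $\nu$-measure $1/2$ and boundary measure $\varphi(0)/\Lambda(L)$. If $\nu$ is the image of $\gamma$ under a $C$-Lipschitz map, the Gaussian isoperimetric inequality forces this boundary measure to be at least $\varphi(0)/C$. Hence $C\ge\Lambda(L)$.

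\paragraph{The role of the third derivative:} It is natural to hope for a bound that depends on $\ell$ alone, at least for a well-chosen map. We show in Section \ref{sec:lower} that there is none, even when $W$ is linear.

\begin{theorem}\label{thm:lower}
For every $L>0$ there is $c(L)>0$ with the following property. For every $K\ge1$ there exist a smooth $V:\R^2\to\R$ and an affine $W$, satisfying \eqref{eq:hyp} with $\kappa=1$, such that every map $T$ transporting $e^{-V}dx$ onto $e^{-V-W}dx$ has
\[
\Lip(T)\ge c(L)\,K^{1/21}.
\]
\end{theorem}

The map $T$ is not assumed to be monotone or injective. Let $\mathsf C(\ell,k)$ be the least constant such that every pair $(\mu,\nu)$ satisfying \eqref{eq:hyp}, in any dimension, admits a $\mathsf C(\ell,k)$-Lipschitz transport map. Theorems \ref{thm:main} and \ref{thm:lower} and the example above give
\[
\mathsf C(\ell,0)=\Lambda(\ell),\qquad\text{and}\qquad \log\mathsf C(\ell,k)\asymp \ell^2+\log k\quad\text{for }\ell,k\ge1,
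\]
with universal implied constants. We do not determine the exact power of $k$.

\paragraph{The Langevin transport map:} In Section \ref{sec:langevin} we improve the bounds of \cite{FMS} for the map that they consider.

\begin{theorem}\label{thm:langevin}
Under \eqref{eq:hyp}, the Langevin transport map from $\mu$ to $\nu$ is Lipschitz with constant $\exp\big(\frac12\ell^2+\frac43\ell(1+k^{1/3})\big)$.
\end{theorem}

On manifolds the bound of \cite[Theorem 5]{FMS} is doubly exponential in $L^2$, and its authors expected a single exponential to suffice. This is the case. The curvature norms below are those of \cite[Section 5]{FMS}.

\begin{theorem}\label{thm:manifold}
Let $(M,g,\mu)$ be a complete weighted Riemannian manifold with $d\mu=e^{-V}d\mathrm{Vol}$ and $\Ric_V:=\Ric+\nabla^2V\succeq\kappa g$, $\kappa>0$. Assume that $\|\Riem\|_\infty$ and $\beta:=\|\nabla\Ric_V^\#+d^*\Riem+\Riem(\nabla V)\|_\infty$ are finite. If $W$ is $L$-Lipschitz, the Langevin transport map from $\mu$ to $e^{-W}\mu$ is Lipschitz with constant
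\[
\exp\left(4\left[\frac{L}{\sqrt\kappa}+\frac{L^2}{\kappa}+\frac{L\|\Riem\|_\infty}{\kappa^{3/2}}+\frac{L\beta}{\kappa^2}\right]\right).
\]
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

The Brenier map from an absolutely continuous measure $\mu$ to $\nu$ is the gradient of a convex function that pushes $\mu$ to $\nu$. It is unique $\mu$-almost everywhere \cite{McC}. If both measures have smooth positive densities on $\R^n$ and finite second moments, it is a smooth diffeomorphism of $\R^n$, whose inverse is the Brenier map from $\nu$ to $\mu$. This is \cite[Corollary 1]{CF} for $n\ge2$, and is elementary for $n=1$.

Lipschitz bounds pass to weak limits. Indeed, suppose that $\mu_j\to\mu$ and $\nu_j\to\nu$ weakly, with $\mu$ absolutely continuous, and that the Brenier maps $T_j$ from $\mu_j$ to $\nu_j$ are $C$-Lipschitz. By tightness $T_j(0)$ is bounded, so a subsequence converges locally uniformly. The limit is $C$-Lipschitz, is the gradient of a convex function, and pushes $\mu$ to $\nu$. It is therefore the Brenier map.

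\subsection*{The one-dimensional model}
We shall compare the inverse of the Brenier map with the monotone map from $\Lambda(L)^{-1}e^{L|s|}\varphi(s)ds$ to $\varphi(s)ds$. On $[0,\infty)$ this is the function $\chi$ defined by
\begin{equation}\label{eq:chi}
1-\Phi(\chi(r))=\frac{1-\Phi(r-L)}{2\Phi(L)}.
\end{equation}

\begin{lemma}\label{lem:chi}
The function $\chi$ is smooth and convex, with $\chi(0)=0$ and $\chi'(0)=1/\Lambda(L)$. For $r\ge0$ it satisfies $0<\chi'\le1$, $\chi\le r$, and
\begin{equation}\label{eq:ode}
\frac{\chi''}{\chi'}=\chi\chi'+L-r,\qquad\qquad (\chi+r\chi')^2\le4(1+L^2)\,r\chi\chi'.
\end{equation}
\end{lemma}

\begin{proof}
Write $z=r-L$. Differentiating \eqref{eq:chi} gives $\varphi(\chi)\chi'=\varphi(z)/(2\Phi(L))$. This yields the value of $\chi'(0)$ and, after a logarithmic differentiation, the equation in \eqref{eq:ode}. Since $2\Phi(L)\ge1$, we have $\chi\ge z$.

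Let $h=\varphi/(1-\Phi)$, so that $\chi'=h(z)/h(\chi)$. The formulas
\[
\frac1{h(z)}=\int_0^\infty e^{-zu-u^2/2}du,\qquad \frac z{h(z)}=\int_0^\infty e^{-u-u^2/(2z^2)}du\quad(z>0)
\]
show that $h$ increases on $\R$ and that $z/h(z)$ increases on $(0,\infty)$. Hence $\chi'\le1$ and $\chi\le r$. Moreover $\chi''/\chi'=h(z)\big(\chi/h(\chi)-z/h(z)\big)\ge0$, the case $z\le0$ being immediate.

For $r>0$ put $q=r\chi'/\chi$, which is at least $1$ by convexity. As $\chi\chi'\le r$, the equation gives $\chi''\le L\chi'$. So $\chi'\le\chi'(0)+L\chi$ and $q\le1+Lr$. For $r\ge L+1$ we also have $q\le r/(r-L)\le1+L$. Thus $q\le1+L+L^2$ for all $r$, and
\[
\frac{(\chi+r\chi')^2}{4r\chi\chi'}=1+\frac{(q-1)^2}{4q}\le1+\frac{L^2(1+L)^2}{4(1+L+L^2)}\le1+L^2.\qedhere
\]
\end{proof}

\section{The Brenier map}\label{sec:brenier}

In this section we prove Theorems \ref{thm:main} and \ref{thm:gauss}. We fix smooth functions $V,H,W$ on $\R^n$ such that $\nabla^2V\succeq\I$, $H$ is convex and Lipschitz, and $|\nabla W|\le L$. We set $U=V+H+W$ and $R=L+\Lip(H)$, and assume that for some finite $D$,
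\begin{equation}\label{eq:osc}
\|\nabla^2V(x)-\nabla^2V(y)\|_{\mathrm{op}}\le D\qquad\text{whenever }|x-y|\le R.
\end{equation}
Let $\mu$ and $\nu$ be the probability measures with densities proportional to $e^{-V}$ and $e^{-U}$. Let $S=\nabla\psi$ be the Brenier map from $\nu$ to $\mu$, so that $T=S^{-1}$. Both theorems follow from a lower bound on the modulus of convexity of $\psi$.

\begin{proposition}\label{prop:two}
For all $y,y'\in\R^n$,
\[
\langle S(y)-S(y'),y-y'\rangle\ge\frac{2|y-y'|}{\sqrt{1+D(1+L^2)}}\;\chi\Big(\frac{|y-y'|}2\Big).
\]
\end{proposition}

We first deduce the theorems from it.

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:gauss}]
Rescaling by $\sqrt\kappa$, we may assume that $\kappa=1$ and $L=\ell$. Lemma \ref{lem:chi} gives $\chi(r)\ge r/\Lambda(L)$. By Proposition \ref{prop:two} and the Cauchy--Schwarz inequality, in the smooth setting above we have
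\[
\Lip(T)\le\Lambda(L)\sqrt{1+D(1+L^2)}.
\]

For Theorem \ref{thm:main}, take $H=0$ and convolve $V$ and $W$ with an even, compactly supported mollifier. This preserves all the hypotheses. The mollification of $V$ is at least $V$, and that of $W$ converges uniformly, so the measures converge by dominated convergence. We conclude as in Section \ref{sec:prelim}. Under \eqref{eq:hyp} the Hessian of $V$ is $K$-Lipschitz in operator norm, whence $D\le k\ell$.

For Theorem \ref{thm:gauss}, take $V=|x|^2/2$. Then \eqref{eq:osc} holds with $D=0$, whatever the value of $R$. The functions $H_j(x)=\inf_y\{H(y)+j|x-y|\}$ are convex and Lipschitz for large $j$, and increase to $H$. We mollify $H_j$ and $W$ at scale $j^{-2}$ and pass to the limit in the same way.
\end{proof}

The proof of Proposition \ref{prop:two} follows the scheme of the two-point maximum principle of Andrews and Clutterbuck \cite{AC}, an analytic form of coupling by reflection \cite{LR}. Reflection coupling was applied to the Langevin map in \cite{CE}. A different maximum principle for the Brenier map, based on a Bregman remainder and on Schur complements, is used in \cite{Gw}. Our operator has variable coefficients, and no ellipticity bound is available in advance. Lemma \ref{lem:frames} provides a coupling that does not need one.

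\subsection{The linearized equation}
Write $B=\nabla^2\psi\succ0$. The Monge--Amp\`ere equation reads $\log\det B=V(S)-U+\mathrm{const}$. We use the associated diffusion operator (see \cite{Kol}),
\[
\cL f=\tr(B^{-1}\nabla^2f)-\langle\nabla V(S),\nabla f\rangle,
\]
which acts on vector fields componentwise. Differentiating the equation gives the first of the identities
\begin{equation}\label{eq:L}
\cL S=-\nabla U,\qquad \cL y=-\nabla V(S),\qquad\cL\psi=n-\langle\nabla V(S),S\rangle,
\end{equation}
and the other two are immediate. The functions $\langle\nabla V(x),x\rangle$ and $\langle\nabla U(y),y\rangle$ are bounded below, so $\cL\psi\le C_0$ for some constant $C_0$. Since $S$ is a bijection, $\psi$ and its Legendre transform $\psi^*$ are finite everywhere, and hence both grow superlinearly. We normalize $\min\psi=0$.

\subsection{Estimates}
The first estimate bounds the displacement. Bounds of this kind appear in \cite{CPS,Gw} for the Brenier map and in \cite{KMP} for the Langevin map. We give a proof in the generality that we need.

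\begin{lemma}\label{lem:disp}
For every $y\in\R^n$, $|S(y)-y|\le R$.
\end{lemma}

\begin{proof}
Let $v(y)=S(y)-y$ and $\Psi(y)=\langle y,S(y)\rangle=\psi(y)+\psi^*(S(y))$. By \eqref{eq:L},
\[
\cL\Psi=2n-\langle\nabla V(S),S\rangle-\langle\nabla U,y\rangle\le C_1
\]
for some $C_1\ge0$. By superlinearity, $\Psi$ is bounded below and $|v|-\eps\Psi$ attains its maximum at some point $y_\eps$, for each $\eps>0$. If $v(y_\eps)\ne0$, then at this point the convexity of the norm gives
\[
\eps C_1\ge\cL|v|\ge\Big\langle\frac v{|v|},\cL v\Big\rangle=\Big\langle\frac v{|v|},\nabla V(S)-\nabla V(y)-\nabla(H+W)(y)\Big\rangle\ge|v|-R.
\]
So $|v(y_\eps)|\le R+\eps C_1$ in all cases, and $|v(y)|\le R+\eps(C_1+\Psi(y)-\inf\Psi)$ for every $y$. Let $\eps\to0$.
\end{proof}

The second estimate pairs the directions of diffusion at two points. One direction is reflected, and the others are matched so that their contribution has a sign.

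\begin{lemma}\label{lem:frames}
Let $B,B'$ be positive definite matrices and $\eta$ a unit vector. Put $\sigma=\langle B\eta,\eta\rangle^{1/2}$ and $\sigma'=\langle B'\eta,\eta\rangle^{1/2}$. There are bases $(u_i)$ and $(u_i')$ of $\R^n$ with $\sum_iu_i\otimes u_i=B^{-1}$ and $\sum_iu_i'\otimes u_i'=(B')^{-1}$, such that
\[
u_1=\frac\eta\sigma,\qquad u_1'=-\frac\eta{\sigma'},\qquad\langle Bu_i-B'u_i',u_i-u_i'\rangle\le0\quad\text{for }i\ge2.
\]
\end{lemma}

\begin{proof}
For $w\in\eta^\perp$ let $Jw=w-\sigma^{-2}\langle B\eta,w\rangle\eta$. Then $J$ is an isomorphism from $\eta^\perp$ onto the $B$-orthogonal complement of $\eta$. The map $\hat B=BJ$ sends $\eta^\perp$ to itself. It is symmetric and positive definite there, because $\langle\hat Bw,\tilde w\rangle=\langle BJw,J\tilde w\rangle$. Define $J'$ and $\hat B'$ from $B'$ in the same way.

By simultaneous diagonalization, there is a $\hat B$-orthonormal basis $w_2,\dots,w_n$ of $\eta^\perp$ with $\hat B'w_i=\lambda_i^2\hat Bw_i$ and $\lambda_i>0$. Put $u_i=Jw_i$ and $u_i'=J'w_i/\lambda_i$. Together with $u_1$ and $u_1'$, these form a $B$-orthonormal and a $B'$-orthonormal basis, which gives the two sums. For $i\ge2$, the vector $Bu_i-B'u_i'=(1-\lambda_i)\hat Bw_i$ lies in $\eta^\perp$, while $u_i-u_i'$ differs from $(1-\lambda_i^{-1})w_i$ by a multiple of $\eta$. Their scalar product is therefore $-(1-\lambda_i)^2/\lambda_i$.
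\end{proof}

\subsection{Proof of Proposition \ref{prop:two}}
Fix $\Gamma>\sqrt{1+D(1+L^2)}$ and let $\zeta=\chi/\Gamma$. For $y\ne y'$ write
\[
\rho=|y-y'|=2r,\qquad\eta=\frac{y-y'}\rho,\qquad x=S(y),\quad x'=S(y'),\qquad p=x-x'.
\]
It suffices to show that $Z(y,y'):=\langle p,\eta\rangle-2\zeta(r)$ is nonnegative, and then to let $\Gamma$ decrease. The monotonicity of $S$ and Lemma \ref{lem:disp} give
\begin{equation}\label{eq:Zlow}
Z\ge-\rho\qquad\text{and}\qquad Z\ge(1-\Gamma^{-1})\rho-2R.
\end{equation}
In particular $Z$ is bounded below. Suppose, for a contradiction, that $\inf Z=-\delta_0<0$.

\paragraph{Localization:} For $\eps>0$ let
\[
Z_\eps=Z+\theta,\qquad\theta=\eps\,\frac{\psi(y)+\psi(y')}\rho\ge0,\qquad\delta_\eps=-\inf Z_\eps.
\]
Then $\delta_\eps\uparrow\delta_0$ as $\eps\downarrow0$. By \eqref{eq:Zlow}, on the set $\{Z_\eps\le-\delta_0/2\}$ we have
\begin{equation}\label{eq:range}
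\frac{\delta_0}2\le\rho\le\frac{2R\,\Gamma}{\Gamma-1},
\end{equation}
as well as $\theta\le\delta_0$. This set is therefore compact, and for small $\eps$ the infimum of $Z_\eps$ is attained. From now on all quantities are evaluated at a minimizer $(y,y')$, and $o(1)$ refers to $\eps\to0$.

We have $\theta=-\delta_\eps-Z\le\delta_0-\delta_\eps=o(1)$, so $\eps\psi(y)$ and $\eps\psi(y')$ are $o(1)$. Since $\psi$ is superlinear, so are $\eps|y|$ and $\eps|y'|$. By Lemma \ref{lem:disp},
\begin{equation}\label{eq:small}
\eps|x|+\eps|x'|=o(1).
\end{equation}

Define $g(t)=2t\,\zeta(t/2)-\delta_\eps t$ and $F(p,q)=\langle p,q\rangle-g(|q|)$. The function
\[
G(y,y')=F\big(S(y)-S(y'),y-y'\big)+\eps\big(\psi(y)+\psi(y')\big)=\rho\,(Z_\eps+\delta_\eps)
\]
is nonnegative, and it vanishes at the minimizer. With $\zeta$ and its derivatives evaluated at $r$, put
\[
a=\langle p,\eta\rangle=2\zeta-\delta_\eps-\theta,\qquad b=2r\zeta'+\theta,\qquad c=g'(\rho)=2\zeta+2r\zeta'-\delta_\eps=a+b.
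\]
Since $a\ge0$ by monotonicity, Lemma \ref{lem:chi} gives
\begin{equation}\label{eq:abc}
0<c\le2(\zeta+r\zeta')\le2\rho,\qquad ab\le4r\zeta\zeta'+o(1),\qquad g''(\rho)=2\zeta'+r\zeta''>0.
\end{equation}

\paragraph{First-order conditions:} Let $B=\nabla^2\psi(y)$ and $B'=\nabla^2\psi(y')$. The equations $\nabla_yG=\nabla_{y'}G=0$ read
\[
\rho B\eta=c\eta-p-\eps x,\qquad\rho B'\eta=c\eta-p+\eps x'.
\]
Take the scalar product with $\eta$, and use \eqref{eq:range} and \eqref{eq:small}. In the notation of Lemma \ref{lem:frames}, we get
\begin{equation}\label{eq:sigma}
\sigma^2=\zeta'+o(1),\qquad(\sigma')^2=\zeta'+o(1).
\end{equation}

\paragraph{Second-order conditions:} Let $(u_i)$ and $(u_i')$ be given by Lemma \ref{lem:frames}. At a minimum,
\[
0\le\sum_i\frac{d^2}{d\tau^2}\Big|_{\tau=0}G(y+\tau u_i,y'+\tau u_i')-\langle\nabla V(x),\nabla_yG\rangle-\langle\nabla V(x'),\nabla_{y'}G\rangle.
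\]
We expand this by the chain rule. We have $\nabla_pF=\rho\eta$ and $\nabla_qF=p-c\eta$, and the third derivatives of $\psi$ are eliminated by \eqref{eq:L}. The result is
\begin{equation}\label{eq:main}
0\le\underbrace{-\rho\langle\eta,\nabla U(y)-\nabla U(y')\rangle+\langle c\eta-p,\nabla V(x)-\nabla V(x')\rangle}_{=:E}+\sum_i\nabla^2F(z_i,z_i)+2\eps C_0,
\end{equation}
where $z_i=(Bu_i-B'u_i',\,u_i-u_i')$. If $\Pi$ denotes the orthogonal projection onto $\eta^\perp$, then
\[
\nabla^2F(z_i,z_i)=2\langle Bu_i-B'u_i',u_i-u_i'\rangle-g''(\rho)\langle\eta,u_i-u_i'\rangle^2-\frac c\rho|\Pi(u_i-u_i')|^2.
\]
For $i\ge2$ this is nonpositive, by Lemma \ref{lem:frames} and \eqref{eq:abc}. For $i=1$ we use \eqref{eq:sigma}, noting that $\zeta'\ge\zeta'(0)>0$ and that $r$ is bounded, to obtain
\begin{equation}\label{eq:mirror}
\nabla^2F(z_1,z_1)=2(\sigma+\sigma')\Big(\frac1\sigma+\frac1{\sigma'}\Big)-g''(\rho)\Big(\frac1\sigma+\frac1{\sigma'}\Big)^2=-4r\frac{\chi''}{\chi'}+o(1).
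\end{equation}

\paragraph{The drift:} It remains to bound $E$. Let $A$ and $\tilde A$ be the averages of $\nabla^2V-\I$ over the segments $[x',x]$ and $[y',y]$. Both are positive semidefinite, and
\[
\nabla V(x)-\nabla V(x')=p+Ap,\qquad\nabla V(y)-\nabla V(y')=\rho(\eta+\tilde A\eta).
\]
By Lemma \ref{lem:disp}, corresponding points of the two segments are at distance at most $R$. Hence $\|A-\tilde A\|_{\mathrm{op}}\le D$ by \eqref{eq:osc}. Put $\alpha=\langle\tilde A\eta,\eta\rangle\ge0$. Since $H$ is convex and $|\nabla W|\le L$,
\[
-\rho\langle\eta,\nabla U(y)-\nabla U(y')\rangle\le-\rho^2(1+\alpha)+2L\rho.
\]
Next, $\langle c\eta-p,p\rangle\le ca-a^2=ab$, and completing the square gives
\[
\langle c\eta-p,Ap\rangle=\frac{c^2}4\langle A\eta,\eta\rangle-\Big|A^{1/2}\Big(p-\frac c2\eta\Big)\Big|^2\le\frac{c^2}4(\alpha+D).
\]
The total coefficient of $\alpha$ is $c^2/4-\rho^2$, which is nonpositive by \eqref{eq:abc}. This is why no upper bound on $\nabla^2V$ is needed. Using \eqref{eq:abc} again, and then the inequality in \eqref{eq:ode},
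\begin{align*}
E&\le-4r^2+4Lr+4r\zeta\zeta'+D(\zeta+r\zeta')^2+o(1)\\
&\le-4r^2+4Lr+4r\chi\chi'\,\frac{1+D(1+L^2)}{\Gamma^2}+o(1).
\end{align*}
We insert this bound and \eqref{eq:mirror} into \eqref{eq:main}. The equation in \eqref{eq:ode} then gives
\[
0\le-4r\chi\chi'\Big(1-\frac{1+D(1+L^2)}{\Gamma^2}\Big)+o(1).
\]
The bracket is a positive constant, and $r\chi\chi'$ is bounded away from zero by \eqref{eq:range}. This is a contradiction for small $\eps$. \qed

\section{A lower bound in the plane}\label{sec:lower}

This section proves Theorem \ref{thm:lower}. We concentrate $\mu$ on a thin lens, and make its density very small in $m$ tiny caps along the boundary. A transport map with a small Lipschitz constant can cover a cap of the target only by a cap of the source, so it has to permute the caps. The caps are distributed like $\mu$. Hence the map can hardly move the barycenter, whereas the perturbation does move it.

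We fix $L>0$ and let $m$ be a large integer. Positive constants $c,C$, and those implied by $O(\cdot)$, depend only on $L$. Points are written $x=(s,t)$, and $B(x,r)$ is the closed disc of radius $r$ about $x$.

\begin{proposition}\label{prop:lower}
For all large $m$ there is a smooth $V$ on $\R^2$, with $\nabla^2V\succeq\I$ and $|\nabla^3V|\le Cm^{21}$, such that every map transporting $\mu=e^{-V}dx$ onto the probability measure $\nu\propto e^{Ls}\mu$ has Lipschitz constant at least $cm$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
For large $K$, apply Proposition \ref{prop:lower} with $m=\lfloor(K/C)^{1/21}\rfloor$. For the remaining values of $K$ take $\mu=\gamma$, for which $\Lip(T)\ge1$, and decrease $c(L)$.
\end{proof}

\subsection{The construction}
Let $\Omega=\{|t|\le(1-s^2)/m\}$. This is a convex subset of the unit disc, of area $8/(3m)$. Let $\mu_0$ be the probability measure on $[-1,1]$ with density $\frac{\sqrt e}2(1-s^2)e^{-s^2/2}$, and let $s_j$ be its quantile of order $(j-\frac12)/m$, for $1\le j\le m$. The density is less than $1$, so the boundary points
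\[
z_j=\big(s_j,(1-s_j^2)/m\big)
\]
are at mutual distances at least $1/m$. The function
\[
a_j(s,t)=\Big(\frac{1-s^2}m-t\Big)+\frac{(s-s_j)^2}m
\]
is affine, with $a_j(z_j)=0$ and $|\nabla a_j|\le2$. Both of its terms are nonnegative on $\Omega$. Consequently the cap $\Omega_j=\Omega\cap\{a_j<m^{-5}\}$ has area at most $2m^{-7}$ and lies in $B(z_j,2m^{-2})$. The set $\Omega'=\Omega\setminus\bigcup_j\Omega_j$ is convex and has area at least $1/m$. Define
\[
Q(x)=2m^7\dist(x,\Omega)+\max_j\big(m-m^6a_j(x)\big)_+.
\]
This function is convex, nonnegative and $3m^7$-Lipschitz, and it satisfies
\begin{equation}\label{eq:Q}
\begin{gathered}
Q=0\ \text{ on }\Omega',\qquad Q\le m\ \text{ on }\Omega,\\
Q\ge m/2\ \text{ on }B(z_j,m^{-5}/4),\qquad Q\ge2m\ \text{ where }\dist(\cdot,\Omega)\ge m^{-6}.
\end{gathered}
\end{equation}
Let $\tilde Q$ be the convolution of $Q$ with a fixed smooth probability density on the unit disc, rescaled to radius $m^{-7}$. Then $\tilde Q$ is convex and nonnegative, $|\tilde Q-Q|\le3$, and $|\nabla^3\tilde Q|\le Cm^{21}$. We take $V=|x|^2/2+\tilde Q$, plus the normalizing constant.

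\subsection{Estimates}

\begin{lemma}\label{lem:meas}
For large $m$ the following hold.
\begin{enumerate}
\item The densities of $\mu$ and $\nu$ are at most $Cme^{-Q-|x|^2/4}$ on $\R^2$, and at least $cme^{-Q}$ on $\Omega$.
\item For every Lipschitz $f:\R^2\to\R$, we have $\big|\int f\,d\mu-\frac1m\sum_jf(z_j)\big|\le C\Lip(f)/m$.
\item $\int s\,d\nu-\int s\,d\mu\ge c$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\tilde Q$ vanishes at the points of $\Omega'$ whose distance to $\partial\Omega'$ exceeds $m^{-7}$. The rest of $\Omega$ has area $O(m^{-6})$. By Steiner's formula, $\int_{\R^2\setminus\Omega}e^{-\tilde Q}dx=O(m^{-7})$. Also $e^{-t^2/2}=1+O(m^{-2})$ on $\Omega$. Hence, whenever $|f|\le(1+|x|)e^{L|x|}$,
\begin{equation}\label{eq:approx}
\int_{\R^2}fe^{-|x|^2/2-\tilde Q}dx=\int_\Omega fe^{-s^2/2}dx+O(m^{-3}).
\end{equation}
The measure $\mathbf 1_\Omega e^{-s^2/2}dx$ has mass $4/(m\sqrt e)$, and its normalized first marginal is $\mu_0$. So both normalizing constants are of order $1/m$, which gives item 1.

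For item 2 we may assume that $f(0)=0$ and $\Lip(f)=1$. Since $|t|\le1/m$ on $\Omega$, \eqref{eq:approx} gives $\int f\,d\mu=\int f(s,0)\,d\mu_0+O(1/m)$. Cut $[-1,1]$ into $m$ intervals of equal $\mu_0$-mass. The $j$-th one contains $s_j$, and their lengths add up to $2$. So the last integral is within $2/m$ of $\frac1m\sum_jf(s_j,0)$, and within $3/m$ of $\frac1m\sum_jf(z_j)$.

Finally, by \eqref{eq:approx} and the symmetry of $\mu_0$, the difference in item 3 converges to $\int se^{Ls}d\mu_0/\int e^{Ls}d\mu_0$, which is positive.
\end{proof}

\begin{lemma}\label{lem:perm}
Let $m$ be large, and suppose that $T$ transports $\mu$ onto $\nu$ with $\Lip(T)\le m/20$. Then there is a permutation $j\mapsto i(j)$ of $\{1,\dots,m\}$ such that $|T(z_{i(j)})-z_j|<1/(2m)$ for all $j$.
\end{lemma}

\begin{proof}
If $\Sigma$ is a convex subset of the unit disc, $x\in\Sigma$ and $r\le2$, a homothety centered at $x$ shows that $|\Sigma\cap B(x,r)|\ge r^2|\Sigma|/4$. Combining this with \eqref{eq:Q} and item 1 of Lemma \ref{lem:meas}, we get
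\begin{align}
\nu\big(B(z_j,m^{-5}/8)\big)&\ge cm^{-10}e^{-m},&\mu\big(\dist(\cdot,\Omega)\ge m^{-6}\big)&\le Cme^{-2m},\label{eq:m1}\\
\nu\big(B(z_j,m^{-5}/4)\big)&\le Cme^{-m/2},&\mu\big(B(\bar x,m^{-6})\big)&\ge cm^{-12}\quad\text{for }\bar x\in\Omega'.\label{eq:m2}
\end{align}
Fix $j$. By \eqref{eq:m1}, there are points $x\in\R^2$ and $\bar x\in\Omega$ with $|T(x)-z_j|\le m^{-5}/8$ and $|x-\bar x|\le m^{-6}$. Then $T$ maps $B(\bar x,m^{-6})$ into $B(z_j,m^{-5}/4)$, so the $\mu$-measure of the first disc is at most the $\nu$-measure of the second. By \eqref{eq:m2}, $\bar x\notin\Omega'$. Thus $\bar x$ lies in some cap $\Omega_{i(j)}$, and
\[
|T(z_{i(j)})-z_j|\le\frac{m^{-5}}8+\frac m{20}\big(m^{-6}+2m^{-2}\big)<\frac1{2m}.
\]
The points $z_j$ are $1/m$-separated, so $j\mapsto i(j)$ is injective.
\end{proof}

\subsection{Proof of Proposition \ref{prop:lower}}
Let $T=(T_1,T_2)$ transport $\mu$ onto $\nu$. We may assume that $\Lip(T)\le m/20$. By Lemma \ref{lem:perm}, the averages $\frac1m\sum_iT_1(z_i)$ and $\frac1m\sum_js_j$ differ by at most $1/(2m)$. Apply item 2 of Lemma \ref{lem:meas} to $T_1$ and to $s$. Together with item 3, this gives
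\[
c\le\int s\,d\nu-\int s\,d\mu=\int T_1\,d\mu-\int s\,d\mu\le\frac{C(\Lip(T)+1)}m.
\]
For large $m$ it follows that $\Lip(T)\ge cm$, with a smaller $c$. \qed

\section{The Langevin transport map}\label{sec:langevin}

Let $P_t$ be the semigroup generated by $\Delta-\langle\nabla V,\nabla\rangle$, and let $f_t=P_te^{-W}$. The Langevin transport map is the limit, as $t\to\infty$, of the inverse of the flow of $-\nabla\log f_t$. By \cite[Proposition 1]{FMS}, if $\nabla^2\log f_t\preceq\theta_tg$ for all $t>0$, where $g$ is now the metric, then this map is $\exp(\int_0^\infty\theta_t\,dt)$-Lipschitz. The Bakry--\'Emery estimate $|\nabla P_tf|\le e^{-\kappa t}P_t|\nabla f|$ (see \cite{BGL}) gives
\begin{equation}\label{eq:grad}
|\nabla\log f_t|\le Le^{-\kappa t}.
\end{equation}
Both proofs below write $f_t=P_\tau f_{t-\tau}$, and apply the tools of \cite{FMS} only over a short time $\tau\le t$.

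\begin{proof}[Proof of Theorem \ref{thm:langevin}]
By scaling, let $\kappa=1$. Let $dX_s=-\nabla V(X_s)ds+\sqrt2\,d\omega_s$ with $X_0=x$. Fix a unit vector $u$, and let $\nabla_uX_s$ and $\nabla^2_{u,u}X_s$ be the derivatives of $X_s$ with respect to $x$. By \cite[Lemmas 2 and 3]{FMS}, their norms are at most $e^{-s}$ and $Kse^{-s}$. With $N_\tau=\int_0^\tau\langle\nabla_uX_s,d\omega_s\rangle$, Bismut's formula (\cite{EL}, \cite[Lemma 1]{FMS}) states that
\[
\nabla^2_{u,u}f_t(x)=\frac1{\tau\sqrt2}\EE\big[\langle\nabla f_{t-\tau}(X_\tau),\nabla_uX_\tau\rangle N_\tau\big]+\frac1\tau\int_0^\tau\EE\langle\nabla f_{t-s}(X_s),\nabla^2_{u,u}X_s\rangle\,ds.
\]
Let $\mathbb Q$ be the probability measure with density $f_{t-\tau}(X_\tau)/f_t(x)$. From \eqref{eq:grad} and the identity $\EE f_{t-s}(X_s)=f_t(x)$,
\[
\nabla^2_{u,u}\log f_t(x)\le\frac{\nabla^2_{u,u}f_t(x)}{f_t(x)}\le Le^{-t}\Big(\frac{\EE_{\mathbb Q}|N_\tau|}{\tau\sqrt2}+\frac{K\tau}2\Big).
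\]
By Girsanov's theorem, under $\mathbb Q$ the process $\omega$ is a Brownian motion plus the drift $\sqrt2\,\nabla\log f_{t-s}(X_s)$. So $N_\tau$ is the value of a $\mathbb Q$-martingale with quadratic variation at most $\tau$, plus a term bounded by $\sqrt2\int_0^\tau e^{-s}Le^{-(t-s)}ds$. Hence $\EE_{\mathbb Q}|N_\tau|\le\sqrt\tau+\sqrt2\,\tau Le^{-t}$. Choosing $\tau=\min\{t,K^{-2/3}\}$, we may take
\[
\theta_t=L^2e^{-2t}+Le^{-t}\Big(\frac1{\sqrt{2t}}+\frac{1+\sqrt2}2K^{1/3}\Big).
\]
Its integral is $\frac12L^2+\sqrt{\pi/2}\,L+\frac{1+\sqrt2}2LK^{1/3}\le\frac12L^2+\frac43L(1+K^{1/3})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:manifold}]
We use \cite[Proposition 4]{FMS}, which rests on \cite{CTW}. It states that if $\log f$ is $L'$-Lipschitz, then
\[
\nabla^2\log P_\tau f\preceq L'e^{-\kappa\tau}\left(\Big(\frac{\sqrt\kappa}{\sqrt{e^{2\kappa\tau}-1}}+\frac{\|\Riem\|_\infty}{\sqrt\kappa}\Big)\exp\Big((L')^2\,\frac{1-e^{-2\kappa\tau}}{2\kappa}\Big)+\frac\beta\kappa\right)g.
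\]
Apply this with $\tau=\min\{t,L^{-2}\}$ and $f=f_{t-\tau}$. By \eqref{eq:grad} we can take $L'=Le^{-\kappa(t-\tau)}$. The inner exponential is then at most $e^{L^2\tau}\le e$, and $\sqrt\kappa/\sqrt{e^{2\kappa\tau}-1}\le(2\tau)^{-1/2}\le(2t)^{-1/2}+L/\sqrt2$. So we may take
\[
\theta_t=Le^{-\kappa t}\Big(\frac e{\sqrt{2t}}+\frac{eL}{\sqrt2}+\frac{e\|\Riem\|_\infty}{\sqrt\kappa}+\frac\beta\kappa\Big).
\]
Integrating in $t$ completes the proof, since $e\sqrt{\pi/2}<4$.
\end{proof}

\section{Applications}

\subsection{The optimal Gaussian isoperimetric constant}
Write $\nu^+(A)=\liminf_{\eps\downarrow0}\eps^{-1}\nu(A^\eps\setminus A)$, where $A^\eps$ is the $\eps$-neighborhood of $A$. A dimension-free Gaussian isoperimetric inequality for log-Lipschitz perturbations was obtained in \cite{FMS}, and its constant was improved by the transport bound of \cite{BP}. Theorem \ref{thm:gauss} gives the best constant.

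\begin{corollary}
Let $\nu$ be as in Theorem \ref{thm:gauss}. For every Borel set $A$,
\[
\nu^+(A)\ge\frac{\sqrt\kappa}{\Lambda(L/\sqrt\kappa)}\,\varphi\big(\Phi^{-1}(\nu(A))\big).
\]
Equality holds when $H=0$, $W=-L|x_1|$ and $A=\{x_1\ge0\}$.
\end{corollary}

\begin{proof}
If $T$ is $C$-Lipschitz, then $T^{-1}(A^\eps)\supset(T^{-1}A)^{\eps/C}$, and so $\nu^+(A)\ge\gamma^+(T^{-1}A)/C$. Apply the Gaussian isoperimetric inequality, with $T$ the Brenier map. The equality case is the example that follows Theorem \ref{thm:gauss}.
\end{proof}

\subsection{The remaining exponent}
For fixed $\ell>0$ and $k\ge1$, we have shown that $c(\ell)k^{1/21}\le\mathsf C(\ell,k)\le C(\ell)k^{1/2}$. We have not tried to optimize the construction of Section \ref{sec:lower}, and we do not know whether the exponent $1/2$ is sharp, even for the Brenier map. Theorem \ref{thm:lower} also concerns a family of measures. It does not decide whether a single uniformly log-concave measure on $\R^n$ can have a log-Lipschitz perturbation that is not its image under any Lipschitz map.

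\end{document}
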